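\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{REMARK}
\newtheorem{example}[lemma]{EXAMPLE}
\newtheorem{examples}[lemma]{EXAMPLES}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hb}{\mathcal H_b}
\newcommand{\ve}{\varepsilon}

\title{A characterization of intrinsic H\"older continuity
of harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary consistent family of exit measures, we give necessary and
sufficient conditions for scaling invariant H\"older estimates of bounded
harmonic functions. No decay of the probability of long jumps is assumed.
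The result contains the criterion of W.\ Hansen and yields its converse.
For jump kernels of order zero, it leads to an explicit condition on the
kernel which characterizes H\"older estimates in the Euclidean metric. We also
obtain a symmetric L\'evy process which satisfies scaling invariant Harnack
inequalities, but no such H\"older estimate.
\end{abstract}

\section{Exit measures and harmonic functions}

Since the work of Bass and Levin \cite{BL}, H\"older estimates for jump
processes have usually been derived from two facts: exit distributions from
nearby points overlap, and the probability of leaving a ball by a long jump
decays like a power. Hansen \cite{H} carried this out for abstract exit
measures and a general distance function, covering the intrinsic estimates
for harmonic functions due to Kassmann and Mimica \cite{KM}. The criteria in
\cite{DK,CKW,HY}, which start from weak Harnack inequalities, also require a
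power decay of the jumps. Here we replace the sufficient conditions of
\cite{H} by conditions which are necessary and sufficient in the full
generality of that paper (Theorem~\ref{main}).

Let us recall the setting. We are given a topological space $X$, an open set
$X_0\subset X$, a point $x_0\in X_0$, a continuous function
$\rho_0\colon X_0\to[0,\infty)$ vanishing at $x_0$, and $R_0\in(0,\infty]$.
The sets
\[
   U_r:=\{x\in X_0\colon \rho_0(x)<r\},\qquad 0<r<R_0,
\]
are assumed to have their closures in $X_0$. Radii will always be taken from
$(0,R_0)$. For every open set $U$ contained in some $U_r$ and every $x\in X$,
we have a Borel probability measure $\mu_x^U$ on $X$, subject to two rules.
\begin{itemize}
\item[(i)] $\mu_x^U(U)=0$, and $\mu_x^U$ is the Dirac measure $\ve_x$ if
$x\notin U$.
\item[(ii)] $y\mapsto\mu_y^U(A)$ is universally measurable for Borel sets $A$,
and $\mu_x^U=\int\mu_y^U\,d\mu_x^V(y)$ whenever $V\subset U$ is open.
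\end{itemize}
The standard example is given by the exit distributions of a right continuous
strong Markov process. By $\Hb(U)$ we denote the space of all bounded
universally measurable functions $h$ on $X$ such that $\int h\,d\mu_x^V=h(x)$
whenever $V$ is open and $x\in V\subset\overline V\subset U$.

For bounded universally measurable $f$ and finite signed measures $\sigma$,
let
\[
 H_rf(x):=\int f\,d\mu_x^{U_r},\qquad
 \sigma H_r:=\int\mu_y^{U_r}\,d\sigma(y),\qquad \|\sigma\|:=|\sigma|(X).
\]
Then $H_rf\in\Hb(U_r)$ (see \cite[Section 2]{HN} for measurability), and
$H_sH_r=H_r$ for $s\le r$. If $g=0$ on $U_r$ and $s\le r$, then
\begin{equation}\label{split}
   H_rg=g+1_{U_r}H_rg=H_sg+H_s(1_{U_r}H_rg).
\end{equation}
The probability of a jump across $U_r\setminus U_s$ is measured by
\[
   q(s,r):=\sup\{\mu_x^{U_s}(U_r^c)\colon x\in U_s\},\qquad s\le r.
\]
It is decreasing in $r$ and, by (\ref{split}), increasing in $s$.

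\section{Main result}

The property to be characterized is the following.
\begin{itemize}
\item[(HC)] For some $C>0$ and $\beta\in(0,1)$, all $r$, all $h\in\Hb(U_r)$
and $x\in U_r$,
\[
   |h(x)-h(x_0)|\le C\|h\|_\infty\,(\rho_0(x)/r)^\beta .
\]
\end{itemize}
Since $H_rf\in\Hb(U_r)$, and $h=H_sh$ for $h\in\Hb(U_r)$ and $s<r$, it is
equivalent to
\begin{equation}\label{tv}
   \|\mu_x^{U_r}-\mu_{x_0}^{U_r}\|\le C(\rho_0(x)/r)^\beta
   \qquad\mbox{for all $r$ and $x\in U_r$}.
\end{equation}
The conditions used in \cite{H} read as follows, the constants
$\alpha,\delta_0,a_0\in(0,1)$ and $C_0\ge1$ being independent of $r$.
\begin{itemize}
\item[(J$_0$)] $\mu_{x_0}^{U_{\alpha r}}(U_r)>\delta_0$.
\item[(J$_1$)] If $A\subset U_r$ is universally measurable, then
$\inf_{x\in U_{\alpha^2r}}\mu_x^{U_{\alpha r}}(F)>\delta_0$ holds for $F=A$ or
for $F=U_r\setminus A$.
\item[(J$_2$)] $\mu_x^{U_{\alpha^nr}}(U_r^c)\le C_0a_0^n$ for all $n\ge1$ and
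$x\in U_{\alpha^{n+1}r}$.
\end{itemize}
By \cite[Theorem 2.3]{H}, (J$_1$) and (J$_2$) imply (HC). By
\cite[Proposition 2.5]{H}, (J$_0$) and (HC) imply (J$_1$). However, (HC) may
hold while all three conditions fail (see Example \ref{ex-meas}). We shall use
the following properties instead.

\begin{itemize}
\item[(E$_1$)] There are $\alpha,\delta\in(0,1)$ such that, for all $r$ and
$x,y\in U_{\alpha r}$,
\[
   \|\mu_x^{U_r}-\mu_y^{U_r}\|\le 2(1-\delta).
\]
\item[(E$_2$)] There are $C_0\ge1$ and $\gamma>0$ such that, for all $n\ge1$
and all radii $r_0,\dots,r_n$ with $r_i\ge 2r_{i-1}$,
\[
   q(r_0,r_n)\le C_0\prod_{i=1}^n
   \max\Bigl\{q(r_{i-1},r_i),\frac{r_{i-1}}{r_i}\Bigr\}^{\gamma}.
\]
\item[(E$_3$)] There are $C_0\ge1$ and $\gamma>0$ such that, for all $s<r$,
all $x,y\in U_s$ and all Borel sets $A\subset U_r^c$,
\[
  \bigl|\mu_x^{U_s}(A)\,\mu_y^{U_s}(U_r^c)
       -\mu_y^{U_s}(A)\,\mu_x^{U_s}(U_r^c)\bigr|\le C_0(s/r)^\gamma .
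\]
\end{itemize}
Property (E$_2$) compares a jump across several annuli with the jumps across
each of them. Property (E$_3$) says that a long jump, unless it is improbable,
has a target which is almost independent of the starting point. Neither of
them forces $q$ to be small, and both are immediate consequences of (J$_2$).

\begin{theorem}\label{main}
{\rm(HC)} holds if and only if {\rm(E$_1$)}, {\rm(E$_2$)} and {\rm(E$_3$)}
hold. In both directions, the resulting constants depend only on the given
ones.
\end{theorem}

None of the three properties can be omitted (Examples \ref{indep}). We make no
attempt to optimize the exponents. The necessity will be shown in Section
\ref{sec-nec}.

For the sufficiency, the induction on oscillations used in \cite{BL,KM,H} is
not available, since long jumps may carry almost all the mass. We follow the
difference of two exit measures through the scales instead, and show that its
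norm can stagnate only at a limited proportion of them. The counting of record
indices in the last step is the argument known from the lemma of Pliss
\cite{P}.

\begin{proof}[Proof of the sufficiency]
We may suppose that (E$_2$) and (E$_3$) hold with the same $C_0$ and $\gamma$.
Let
\[
 \ve:=\delta/8,\qquad \theta:=\ve/200,\qquad \lambda:=1-\delta/4,\qquad
 \xi:=\frac\gamma{32}\ln\frac1\lambda .
\]
Since (E$_1$) is preserved if $\alpha$ is decreased, we may assume that
$\alpha\le1/2$ and $C_0\alpha^\gamma\le\theta/4$. We fix an integer $N\ge2$
and then $\eta>0$ such that
\[
  C_0\le e^{2\xi N},\qquad \sum\nolimits_{l\ge N}e^{-\xi l}\le\frac\ve8,
  \qquad \eta=\min\Bigl\{\xi,\frac{\delta\ve}{N+3}\Bigr\}.
\]
Given a radius $r$ and an integer $m\ge0$, let $r_k:=\alpha^{m-k}r$ and
\[
  V_k:=U_{r_k},\qquad P_k:=H_{r_k},\qquad q_{i,k}:=q(r_i,r_k),
  \qquad 0\le i\le k\le m .
\]
Let $x\in V_0$ and define
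\[
  \sigma_{-1}:=\ve_x-\ve_{x_0},\qquad
  \sigma_k:=\sigma_{k-1}P_k=\mu_x^{V_k}-\mu_{x_0}^{V_k},\qquad
  a_k:=\|\sigma_k\| .
\]
Then $\sigma_k(X)=0$ and $2\ge a_{-1}\ge a_0\ge\dots\ge a_m$. We claim that
\begin{equation}\label{goal}
   a_m\le4e^{-\eta m/2}.
\end{equation}
This gives (\ref{tv}) with $\beta:=\eta/(2\ln(1/\alpha))$ and
$C:=4\alpha^{-\beta}$: take the largest $m$ with $\rho_0(x)<\alpha^mr$, or let
$m\to\infty$ if $\rho_0(x)=0$.

To prove (\ref{goal}), we may suppose that $a_m>0$. If $g$ vanishes on $V_p$,
then $\int g\,d\sigma_{-1}=0$ and, by (\ref{split}),
$\int g\,d\sigma_i=\int g\,d\sigma_{i-1}+\int_{V_i}P_ig\,d\sigma_{i-1}$ for
$0\le i\le p$. Hence
\begin{equation}\label{sum}
  \Bigl|\int g\,d\sigma_p\Bigr|\le\sum_{i=0}^p a_{i-1}\sup_{V_i}|P_ig| .
\end{equation}

We consider intervals $I=[i,k]$ with integers $0\le i<k\le m$, and write
$|I|=k-i$. Let us call $I$
\begin{itemize}
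\item \emph{blocked}, if $q_{i,k}\le\lambda^{|I|}$,
\item \emph{free}, if $|I|\ge N$ and $q_{i,k}>e^{-2\xi|I|}$.
\end{itemize}
An index $k$ is \emph{exceptional}, if there are a blocked interval
$J_k=[j_k,k]$ and a free interval $I_k=[i_k,k]$ with $J_k\subset I_k$. For
each exceptional $k$ we fix such a pair.

\medskip
1) \emph{There are at most $m/7$ exceptional indices.}

Suppose that a free interval $I$ contains non-overlapping blocked intervals of
total length $S$. We apply (E$_2$) to the partition of $I$ by their endpoints.
All factors are at most $1$, and $\alpha\le\lambda$. So
\[
  e^{-2\xi|I|}<C_0\lambda^{\gamma S}\le e^{2\xi|I|-32\xi S},
  \qquad\mbox{whence}\qquad S\le|I|/8 .
\]
Let $k_1$ be the largest exceptional index and, as long as possible, let
$k_{l+1}$ be the largest exceptional index not exceeding $j_{k_l}$. The
intervals $J_{k_l}$ do not overlap, and every exceptional index lies in some
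$(j_{k_l},k_l]$. So it suffices to estimate $\sum_l|J_{k_l}|$.

We divide the sequence $J_{k_1},J_{k_2},\dots$ into consecutive groups: a
group which starts with $J_k$ continues as long as the intervals are contained
in $I_k$. Its total length is at most $|I_k|/8$. In particular,
$j_k-i_k\ge7|I_k|/8$, so that the total length is at most $(j_k-i_k)/7$. If
the next group starts with $J_{k'}$, then $j_{k'}<i_k$. Hence the intervals
$[i_k,j_k]$ belonging to different groups are disjoint, and
$\sum_l|J_{k_l}|\le m/7$.

\medskip
2) \emph{Suppose that $k$ is not exceptional and is the right endpoint of a
free interval. Then there is a probability measure $\kappa$ on $V_k^c$ such
that, for all Borel sets $A\subset V_k^c$ and $0\le i<k$,}
\begin{equation}\label{rank}
  \sup_{V_i}\bigl|P_i(1_A-\kappa(A)1_{V_k^c})\bigr|\le d_{k-i},
  \qquad d_l:=6\theta^l+e^{-2\xi l}1_{\{l\ge N\}} .
\end{equation}

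Let $[i_0,k]$ be the longest free interval ending at $k$. If $i<i_0$, then
$k-i>N$ and $q_{i,k}\le e^{-2\xi(k-i)}$, so that (\ref{rank}) holds for any
$\kappa$.

Let $i_0\le i<k$ and $l:=k-i$. Since $[i,k]$ is not blocked, there is
$y_i\in V_i$ with $\mu_{y_i}^{V_i}(V_k^c)>2^{-l}$. Let $\kappa_i$ be the
normalized restriction of $\mu_{y_i}^{V_i}$ to $V_k^c$, and let
$g_i:=1_A-\kappa_i(A)1_{V_k^c}$. By (E$_3$),
\[
   |P_ig_i|\le2^lC_0\alpha^{\gamma l}\le(\theta/2)^l\quad\mbox{ on }V_i .
\]
If $i>i_0$, then $|P_{i-1}g_i|\le2(\theta/2)^l$ on $V_{i-1}$, by
(\ref{split}). Evaluating at $y_{i-1}$ we get
$|\kappa_{i-1}(A)-\kappa_i(A)|\le4\theta^l$. So $\kappa:=\kappa_{i_0}$
satisfies $|\kappa(A)-\kappa_i(A)|\le4\theta^l/(1-\theta)\le5\theta^l$, and
(\ref{rank}) follows.

\medskip
3) Let us call $k$ a \emph{record}, if $a_i\le e^{\eta(k-i)}a_k$ for all
$-1\le i\le k$. \emph{If $N+2\le k<m$ and $k+1$ is a record, then $k$ or $k-2$
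is exceptional.}

Suppose that neither is exceptional. Let $n:=k-2-N$ and consider the
probability measures $\nu^\pm:=(2/a_n)\sigma_n^\pm$. Since $k+1$ is a record,
\begin{equation}\label{stag}
   1-a_{k+1}/a_n\le\eta(N+3)\le\delta\ve .
\end{equation}
Let $t:=\min\{\nu^+(V_k),\nu^-(V_k)\}$. From each of the measures $\nu^\pm$ we
split off a part of mass $t$ carried by $V_k$. Applying (E$_1$) to these parts
we see that
\[
  2a_{k+1}/a_n=\|\nu^+P_{k+1}-\nu^-P_{k+1}\|\le2t(1-\delta)+2(1-t).
\]
Hence $t\le\ve$, by (\ref{stag}). By symmetry, we may assume that
\begin{equation}\label{minus}
   \nu^-(V_k^c)\ge1-\ve .
\end{equation}

Now let $j\in\{k-2,k\}$. Since $e^{4\eta}\le2$, the record property gives
\[
   a_{i-1}\le e^{\eta(k+2-i)}a_{k+1}\le2e^{\eta(j-i)}a_n,
   \qquad 0\le i\le j .
\]
There is a free interval ending at $j$. Indeed, otherwise (\ref{sum}) would
yield
\[
  |\sigma_n|(V_j^c)\le\sum_{i=0}^n a_{i-1}q_{i,j}
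  \le2a_n\sum_{l\ge N}e^{-\xi l}\le\ve a_n/4,
\]
contradicting (\ref{minus}). So 2) applies to $j$. With the corresponding
measure $\kappa$, it follows from (\ref{sum}) that, for $0\le p<j$ and Borel
sets $A\subset V_j^c$,
\[
  |\sigma_p(A)-\kappa(A)\sigma_p(V_j^c)|\le2a_n\sum_{l\ge1}e^{\eta l}d_l
  \le2a_n(24\theta+\ve/8)\le\ve a_n/2 .
\]
Taking for $A$ the part of a Hahn decomposition of $V_j^c$ whose sign is
opposite to that of $\sigma_p(V_j^c)$, we obtain
\begin{equation}\label{sign}
  \min\{\sigma_p^+(V_j^c),\sigma_p^-(V_j^c)\}\le\ve a_n/2 .
\end{equation}

We use this twice. For $(p,j)=(n,k-2)$, it shows, in view of (\ref{minus}),
that
\begin{equation}\label{plus1}
   \nu^+(V_{k-2})\ge1-\ve .
\end{equation}
Next, $\nu^\pm P_{k-1}=(2/a_n)\sigma_{k-1}^\pm+\omega$, where $\omega$ is a
positive measure of mass $1-a_{k-1}/a_n\le\ve$, by (\ref{stag}). So
(\ref{sign}) with $(p,j)=(k-1,k)$ shows that one of the numbers
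$\nu^\pm P_{k-1}(V_k^c)$ is at most $2\ve$. Since
$\nu^-P_{k-1}(V_k^c)\ge\nu^-(V_k^c)>2\ve$,
\begin{equation}\label{plus2}
   \nu^+P_{k-1}(V_k^c)\le2\ve .
\end{equation}
By (\ref{plus1}), (\ref{plus2}) and $2\ve/(1-\ve)<\delta/2$, there is
$y\in V_{k-2}$ with $\mu_y^{V_{k-1}}(V_k^c)<\delta/2$. By (E$_1$), for every
$z\in V_{k-2}$,
\[
   \mu_z^{V_{k-2}}(V_k^c)\le\mu_z^{V_{k-1}}(V_k^c)
   \le\delta/2+(1-\delta)\le\lambda^2 .
\]
Thus $[k-2,k]$ is blocked. It is contained in a free interval ending at $k$,
so that $k$ is exceptional, a contradiction.

\medskip
4) By 1) and 3), there are at most $N+3+2m/7$ records in $\{0,\dots,m\}$. The
running maximum of the sequence $\ln a_k+\eta k$, $-1\le k\le m$, increases
only at records, and then by at most $\eta$. Hence
\[
   \ln a_m+\eta m\le\ln2-\eta+\eta(N+3+2m/7).
\]
Since $\eta(N+2)\le\ln2$, this proves (\ref{goal}).
\end{proof}

\section{H\"older continuity implies control of long jumps}\label{sec-nec}

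Clearly, (\ref{tv}) implies (E$_1$). The next two propositions therefore
complete the proof of Theorem \ref{main}. The first one contains (E$_3$). Its
proof applies Widman's hole-filling device \cite{W} to the exterior product of
two measures.

\begin{proposition}\label{wedge}
Suppose {\rm(HC)}. There is $\gamma\in(0,1)$, depending only on $C$ and
$\beta$, such that, for all $s<r$, open sets $V,V'\subset U_s$, points
$x,x'\in U_s$ and Borel sets $A,A'\subset U_r^c$,
\[
  \bigl|\mu_x^V(A)\,\mu_{x'}^{V'}(A')-\mu_{x'}^{V'}(A)\,\mu_x^V(A')\bigr|
  \le16\,(s/r)^\gamma .
\]
\end{proposition}

\begin{proof}
Let $\sigma:=\mu_x^V-\ve_x$, $\sigma':=\mu_{x'}^{V'}-\ve_{x'}$ and
$\Sigma:=\sigma\otimes\sigma'-\sigma'\otimes\sigma$. We have to estimate
$|\Sigma(A\times A')|$. For $s\le u\le r$, let $w_u:=(\rho_0/u)^\beta$ on
$U_u$, $w_u:=1$ on $U_u^c$, and
\[
   T(u):=\int w_u(y)w_u(z)\,d|\Sigma|(y,z).
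\]
Fix $u$ and write $U:=U_u$. Every linear combination $\tau$ of $\sigma$ and
$\sigma'$ satisfies $\tau(X)=0$ and $\tau H_u=0$. Hence
\[
  \tau|_{U^c}=-\int_U\mu_y^U\,d\tau(y)
  =\tau(U^c)\,\mu_{x_0}^U-\int_U(\mu_y^U-\mu_{x_0}^U)\,d\tau(y)
\]
and, by (\ref{tv}),
\begin{equation}\label{one}
   |\tau|(U^c)\le|\tau(U^c)|+C\int_Uw_u\,d|\tau| .
\end{equation}
Let $f,f'$ be densities of $\sigma,\sigma'$ with respect to
$\nu:=|\sigma|+|\sigma'|$, and let $\tau_z:=f'(z)\sigma-f(z)\sigma'$, so that
$\Sigma(dy,dz)=\tau_z(dy)\,\nu(dz)$. The measure
\[
   \tau^*:=\Sigma(U^c\times\cdot\,)=\sigma(U^c)\sigma'-\sigma'(U^c)\sigma
\]
has the density $z\mapsto\tau_z(U^c)$, and $\tau^*(U^c)=0$. Since $|\Sigma|$
is symmetric,
\[
  I:=\int_{U\times U^c}w_u(y)\,d|\Sigma|(y,z)
    =\int_{U^c\times U}w_u(z)\,d|\Sigma|(y,z).
\]
We apply (\ref{one}) to $\tau_z$, integrate over $z\in U^c$, and then apply
(\ref{one}) to $\tau^*$. This gives
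\[
   M:=|\Sigma|(U^c\times U^c)\le|\tau^*|(U^c)+CI\le2CI\le C\,(T(u)-M).
\]
So $T(u)-M\ge T(u)/(1+C)$. If $2u\le r$, then $w_{2u}\le w_u$ on $X$ and
$w_{2u}=2^{-\beta}w_u$ on $U$. Therefore
\[
  T(2u)\le M+2^{-\beta}(T(u)-M)\le2^{-\gamma}T(u),\qquad
  2^{-\gamma}:=1-\frac{1-2^{-\beta}}{1+C}.
\]
Finally, $T(s)\le\|\Sigma\|\le8$. If $2^ns\le r<2^{n+1}s$, we conclude that
$|\Sigma(A\times A')|\le T(2^ns)\le8\cdot2^{-\gamma n}\le16(s/r)^\gamma$.
\end{proof}

\begin{proposition}\label{product}
{\rm(HC)} implies {\rm(E$_2$)}, with constants depending only on $C$ and
$\beta$.
\end{proposition}

\begin{proof}
Let $r$ be the largest of the given radii and $\gamma:=\beta/4$. For $u\le0$,
let
\[
  V_u:=U_{re^u},\qquad h_u(y):=\mu_y^{V_u}(U_r^c),\qquad
  p(u):=h_u(x_0),\qquad Q(u):=\sup\nolimits_{V_u}h_u,
\]
and let $p(u):=Q(u):=1$ for $0<u\le\infty$. Then $h_0=1$, the functions $p,Q$
are increasing, and $Q(u)=q(re^u,r)$ for $u\le0$. For $f\in\{p,Q\}$, we define
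\[
   \bar f(u):=\sup\nolimits_{v\ge u}e^{-\gamma(v-u)}f(v).
\]
Then $f\le\bar f\le1$, and $\bar f(u+t)\le e^{\gamma t}\bar f(u)$ for $t\ge0$.

\medskip
1) If $u\le v\le0$, then $h_v-h_u=H_{re^u}(1_{V_v}h_v)$, by (\ref{split}),
where $0\le1_{V_v}h_v\le Q(v)$. We write $1-h_u$ as a telescoping sum along
the points $\min\{u+k,0\}$, $k\ge0$, and apply (\ref{tv}) to each term. For
$u\le0$, $t\ge0$ and $y\in V_{u-t}$, we get
\begin{equation}\label{small}
  |h_u(y)-p(u)|\le C\sum_{k\ge0}e^{-\beta(t+k)}Q(u+k+1)
  \le C_1e^{-\beta t}\bar Q(u),
\end{equation}
where $C_1:=Ce^\gamma/(1-e^{\gamma-\beta})$. Let us fix $t\ge0$ with
$C_1e^{-(\beta-\gamma)t}\le1/2$. Then, for all real $u$,
\[
  Q(u)\le p(u+t)+C_1e^{-\beta t}\bar Q(u+t)
  \le e^{\gamma t}\bar p(u)+\tfrac12\bar Q(u).
\]
Here the first inequality is trivial if $u+t>0$, and otherwise follows from
$h_u\le h_{u+t}$ and (\ref{small}). Taking weighted suprema we obtain
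\begin{equation}\label{Qp}
   \bar Q\le C_2\,\bar p,\qquad C_2:=2e^{\gamma t}.
\end{equation}
We choose $D>0$ with $C_1C_2e^{-\beta D}\le1/2$.

\medskip
2) For $a<b\le0$, let us call $w:=\min\{b-a,-\ln q(re^a,re^b)\}$ the weight of
the interval $[a,b]$. We claim that
\begin{equation}\label{block}
   p(a)\le e^{-\gamma w}\,\bar p(b+D).
\end{equation}
Let $u:=b+D+w$, $z:=e^{-\beta w}$ and $\zeta:=\mu_{x_0}^{V_a}(V_b^c)$, so that
$\zeta\le e^{-w}\le z$. If $u\le0$, then $h_u\ge p(u)-\frac z2\bar p(u)$ on
$V_b$, by (\ref{small}) and (\ref{Qp}). Hence
\[
   p(a)\le p(u)-\int_{V_b}h_u\,d\mu_{x_0}^{V_a}
   \le\Bigl(\zeta+(1-\zeta)\frac z2\Bigr)\bar p(u).
\]
If $u>0$, the resulting estimate holds as well, since $p(a)\le\zeta$ and
$\bar p(u)=1$. The factor in parentheses is at most
$z(3-z)/2\le\sqrt z=e^{-2\gamma w}$, and $\bar p(u)\le e^{\gamma w}\bar p(b+D)$.
This proves (\ref{block}).

\medskip
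3) Let $[a_i,b_i]\subset(-\infty,0]$, $1\le i\le n$, be intervals with weights
$w_i$ such that $b_i+D\le a_{i+1}$, where $a_{n+1}:=\infty$. We show by
downward induction that
\begin{equation}\label{chain}
   p(a_k)\le\exp\Bigl(-\frac\gamma4\sum_{l=k}^nw_l\Bigr),
   \qquad 1\le k\le n+1 .
\end{equation}
This is trivial for $k=n+1$. Let $k\le n$ and $S_j:=w_k+\dots+w_j$, and let
$i\in\{k,\dots,n\}$ be maximal with $w_i\ge S_i/2$. By (\ref{block}),
\[
  p(a_k)\le p(a_i)\le\sup\nolimits_{v\ge b_i+D}
  e^{-\gamma(w_i+v-b_i-D)}p(v).
\]
Given $v\ge b_i+D$, let $j\ge i$ be maximal with $a_j<v$. Then
$p(v)\le p(a_{j+1})$ and
\[
    w_i+v-b_i-D\ge S_j/4 .
\]
This is clear if $j=i$. If $j>i$, the left side is at least
$w_i+\dots+w_{j-1}\ge S_{j-1}/2$, and $S_{j-1}>S_j/2$ by the maximality of
$i$. So (\ref{chain}) for $k$ follows from (\ref{chain}) for $j+1$.

Suppose now that $u_0\le a_1$, and let $W:=\sum w_i$, $w^*:=\max w_i$. If
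$v\ge u_0$ and exactly $j$ of the points $a_i$ are smaller than $v$, then
$v-u_0\ge\sum_{i<j}w_i$ and $p(v)\le p(a_{j+1})$. Hence, by (\ref{Qp}) and
(\ref{chain}),
\[
   Q(u_0)\le C_2\,\bar p(u_0)\le C_2e^{-\gamma(W-w^*)/4}.
\]
On the other hand, $Q(u_0)\le e^{-w^*}$, by the monotonicity of $q$.
Distinguishing the cases $w^*\le W/2$ and $w^*>W/2$, we see that
\begin{equation}\label{total}
   Q(u_0)\le C_2e^{-\gamma W/8}.
\end{equation}

4) The radii in (E$_2$) define a partition of $[u_0,0]$, $u_0:=\ln(r_0/r)$,
into intervals of length at least $\ln2$. The product of the maxima in
(E$_2$) is $e^{-W_0}$, where $W_0$ is the sum of the weights. Let $M$ be an
integer with $(M-1)\ln2\ge D$. Taking every $M$-th interval, with a suitable
start, we obtain a family as in 3) with $W\ge W_0/M$. By (\ref{total}),
(E$_2$) holds with the constant $C_2$ and the exponent $\gamma/(8M)$.
\end{proof}

We can now determine exactly what the hypotheses of \cite[Theorem 2.3]{H}
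mean.

\begin{corollary}\label{converse}
The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] {\rm(J$_1$)} and {\rm(J$_2$)} hold.
\item[\rm(b)] {\rm(E$_1$)} holds, and $q(s,r)\le C_0(s/r)^\gamma$ for some
$C_0,\gamma>0$ and all $s\le r$.
\item[\rm(c)] {\rm(J$_0$)} and {\rm(HC)} hold.
\end{itemize}
In particular, if {\rm(J$_1$)} holds, then {\rm(J$_2$)} is necessary and
sufficient for {\rm(HC)}.
\end{corollary}

\begin{proof}
(a)$\,\Rightarrow\,$(b): Let $x,y\in U_{\alpha^2r}$ and let $A$ be a Borel
set. By (J$_1$), applied to $A\cap U_r$, we have
$\mu_y^{U_{\alpha r}}(A)>\delta_0$ or $\mu_x^{U_{\alpha r}}(A)<1-\delta_0$. So
$\|\mu_x^{U_{\alpha r}}-\mu_y^{U_{\alpha r}}\|\le2(1-\delta_0)$, and applying
$H_r$ we get (E$_1$). Moreover, (J$_2$) and (\ref{split}) show that
$q(\alpha^{n+1}r,r)\le C_0a_0^n$, which gives the power bound.

(b)$\,\Rightarrow\,$(c): The power bound implies (J$_0$), (E$_2$) and
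(E$_3$). So Theorem \ref{main} applies.

(c)$\,\Rightarrow\,$(a): As in \cite[Proposition 2.5]{H}, we decrease $\alpha$
in (J$_0$) until $C\alpha^\beta<\delta_0/4$. Then (\ref{tv}) yields (J$_1$)
with $\delta_0/4$ in place of $\delta_0$, as well as
$q(\alpha^2r,r)\le1-\delta_0/2$. We may assume that $\alpha\le1/2$. Applying
(E$_2$) to the radii $\alpha^{2k}r$, $0\le k\le n$, we obtain (J$_2$).

The last statement holds, since (J$_1$) implies (J$_0$).
\end{proof}

\begin{remark}
The necessity of (J$_2$) may be viewed as a counterpart, without any
homogeneity in the scale, of Kendall's theorem \cite{Ke} that geometric
convergence of a renewal sequence to a positive limit forces geometric tails
of the increments.
\end{remark}

\section{An application to jump kernels of order zero}\label{sec-appl}

Let $X=\R^d$, $c_0\ge1$, $0<\vartheta\le1/2$, and
\[
  l(u):=(1+u)^{-\vartheta},\qquad k(u):=u^{-d}l(u),\qquad
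  L(r):=\int_r^\infty u^{-1}l(u)\,du .
\]
Since $u^\vartheta l(u)$ is increasing,
\begin{equation}\label{elem}
  l(r)\le\vartheta L(r),\qquad \int_0^rl(u)\,du\le2rl(r),\qquad
  k(u)\le t^{d+1}k(tu)\quad(t\ge1).
\end{equation}
We consider a Borel function $J$ with
\[
    c_0^{-1}k(|x-z|)\le J(x,z)\le c_0k(|x-z|),\qquad x\ne z .
\]
No symmetry is required. As in \cite[Section 4]{H}, we assume that a
corresponding strong Markov process $(X_t)$ with c\`adl\`ag paths is given.
More precisely, we require the Dynkin formula
\begin{equation}\label{dynkin}
 \E^xf(X_{\tau\wedge t})-f(x)
 =\E^x\int_0^{\tau\wedge t}\!\!\int\bigl(f(z)-f(X_u)\bigr)J(X_u,z)\,dz\,du
\end{equation}
for $f\in C_c^\infty(\R^d)$, $t>0$, $x\in B$ and the exit time $\tau$ of any
open ball $B$. The measures $\mu_x^U$ are the exit distributions of this
process.

For kernels of this size, the estimates in \cite{KM,H} give a power of
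$1/\ln(1/|x-x_0|)$ as a modulus of continuity. Power moduli are known for
translation invariant kernels of order zero under smoothness assumptions (see
\cite{Mi,BRSS}). We shall determine when the scaling invariant Euclidean
estimate holds. For a ball $B=B(x_0,r)$ and $y\in B$, let $\kappa_y^B$ be the
probability measure on $B^c$ whose density is proportional to $J(y,\cdot)$.
\begin{itemize}
\item[(K)] There are $C_0,\gamma>0$ such that, for all $B=B(x_0,r)$ with
$r<1$ and all $y\in B$,
\[
    \|\kappa_y^B-\kappa_{x_0}^B\|\le C_0(|y-x_0|/r)^\gamma .
\]
\end{itemize}

\begin{theorem}\label{zero}
If {\rm(K)} is satisfied, then {\rm(HC)} holds for $\rho_0(x)=|x-x_0|$ and
$R_0=1$, with constants independent of $x_0\in\R^d$. The converse is true,
provided the functions $y\mapsto\kappa_y^B(A)$ are continuous on $B$ for all
balls $B$ and Borel sets $A$.
\end{theorem}

We need some estimates of the kind established in \cite{KM} and
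\cite[Proposition 4.2]{H}.

\begin{lemma}\label{exit}
There is $c\ge1$, depending only on $d$ and $c_0$, such that the following
holds for every ball $B=B(x_0,r)$, $r>0$.
\begin{itemize}
\item[\rm(1)] If $x\in B$, then $\mu_x^B(dz)\le cL(r)^{-1}k(|z-x_0|)\,dz$ on
$B(x_0,2r)^c$.
\item[\rm(2)] If $x\in B(x_0,r/2)$, then $\mu_x^B(B(x_0,2r))\le c\,l(r)/L(r)$.
\item[\rm(3)] If $x\in B(x_0,r/2)$, then
$\mu_x^B(dz)\ge c^{-1}L(r)^{-1}k(|z-x_0|)\,dz$ on $B^c$.
\end{itemize}
\end{lemma}

\begin{proof}
We write $\lesssim$ for inequalities up to factors depending only on $d$ and
$c_0$. Applying (\ref{dynkin}) to functions supported outside $\overline B$
and letting $t\to\infty$, we get the L\'evy system formula
\begin{equation}\label{ls}
  \mathbb P^x[\tau<\infty,\ X_\tau\in A]
  =\E^x\int_0^\tau\!\!\int_AJ(X_u,z)\,dz\,du,
  \qquad A\subset\R^d\setminus\overline B .
\end{equation}
For $y\in B$, we have $k(|z-x_0|)\lesssim J(y,z)$ if $z\notin B$, and
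$J(y,z)\lesssim k(|z-x_0|)$ if $|z-x_0|\ge2r$. The first inequality gives
$\E^x\tau\lesssim1/L(r)$. The second one then gives (1).

Let $x\in B(x_0,r/2)$. We choose a smooth function $0\le f\le1$ with
$|\nabla f|\lesssim1/r$ which is $1$ on $B(x_0,2r)\setminus B$ and vanishes on
$B(x_0,r/2)$ and outside $B(x_0,3r)$. For $y\in B$,
\[
  \int(f(z)-f(y))J(y,z)\,dz\lesssim r^{-1}\int_0^{4r}l(u)\,du\lesssim l(r).
\]
So $\mu_x^B(B(x_0,2r))\lesssim l(r)\,\E^x\tau$, by (\ref{dynkin}), which
proves (2). Since $\mu_x^B(B(x_0,2r)^c)\lesssim L(r)\,\E^x\tau$ and $l\le L$,
we also see that $1\lesssim L(r)\,\E^x\tau$. Now (3) follows from (\ref{ls}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
1) Property (E$_1$) follows from Lemma \ref{exit}(3). Let $2s\le r$ and
$t:=L(r)/L(s)$. Since $l(s)\le3(L(s)-L(2s))$, the lemma provides $c'\ge1$ such
that
\begin{equation}\label{qest}
  t/c'\le q(s,r)\le c't,\qquad \mu_{x_0}^{U_s}(U_r)\le c'(1-t).
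\end{equation}
So $q(s,r)\ge\max\{t/c',1-c'(1-t)\}\ge t^M$ for some $M$ depending only on
$c'$. Hence, for radii as in (E$_2$),
\[
  q(r_0,r_n)\le c'\prod_{i=1}^n\frac{L(r_i)}{L(r_{i-1})}
  \le c'\prod_{i=1}^nq(r_{i-1},r_i)^{1/M}.
\]
Thus (E$_1$) and (E$_2$) always hold.

Let $V$ be a ball with $x\in V\subset\overline V\subset B$. By (\ref{ls}), the
normalized restriction of $\mu_x^V$ to $B^c$ is a mixture of the measures
$\kappa_y^B$, $y\in V$. So (K) implies (E$_3$), and (HC) follows from Theorem
\ref{main}.

\medskip
2) Conversely, suppose that (HC) holds uniformly in the center. Let
$B=B(x_0,r)$, $r<1$, and $s:=|y-x_0|$. To prove (K), we may assume that
$0<s\le r/8$. For $z\in\{x_0,y\}$ and $0<t\le s$, let $\kappa_{z,t}$ be the
normalized restriction of $\mu_z^{B(z,t)}$ to $B^c$. We have
$L(t)\le L(r)+\ln(r/t)$ and $L(r)\ge L(1)\ge1$. So, by Lemma \ref{exit}(3),
\[
   \mu_z^{B(z,t)}(B^c)\gtrsim L(r)/L(t)\gtrsim1/\ln(r/t).
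\]
We apply Proposition \ref{wedge} with $A'=B^c$, first for the center $z$ and
the radii $t<r/2$, then for the center $x_0$ and the radii $2s<r$. Absorbing
the logarithms we obtain, with a constant $C'$,
\[
  \|\kappa_{z,t}-\kappa_{z,t/2}\|\le C'(t/r)^{\gamma/2},\qquad
  \|\kappa_{y,s}-\kappa_{x_0,s}\|\le C'(s/r)^{\gamma/2}.
\]
By the continuity assumption, $\kappa_{z,t}(A)\to\kappa_z^B(A)$ as $t\to0$,
for every Borel set $A$. Summation over $t=2^{-n}s$, $n\ge0$, yields (K).
\end{proof}

\begin{remark}\label{gauge}
By (\ref{qest}), (J$_0$) fails for the Euclidean distance, since
$L(r)/L(\alpha r)\to1$ as $r\to0$. Hence (J$_1$) and (J$_2$) fail as well. For
$\rho_0(x)=1/L(|x-x_0|)$, however, Lemma \ref{exit} gives statement (b) of
Corollary \ref{converse}. In particular, every $h\in\Hb(B)$ is continuous on
$B$, whether (K) holds or not.
\end{remark}

In contrast to H\"older estimates, Harnack inequalities need no regularity of
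$J$. For subordinate Brownian motions of order zero they were proved in
\cite{KiM}. For small $\vartheta$, the usual argument with a weighted supremum
suffices.

\begin{proposition}\label{harnack}
There are $\vartheta_0>0$ and $K\ge1$, depending only on $d$ and $c_0$, such
that, if $\vartheta\le\vartheta_0$,
\[
   \sup h(B(x_0,r/2))\le K\inf h(B(x_0,r/2))
\]
for all $x_0\in\R^d$, $r>0$ and $0\le h\in\Hb(B(x_0,4r))$.
\end{proposition}

\begin{proof}
We may assume that $x_0=0$. Let $t_x:=(2r-|x|)/4$ and
\[
  I:=L(r)^{-1}\int h(z)k(r+|z|)\,dz,\qquad
  M:=\sup_{|x|<2r}(t_x/r)^{d+1}h(x).
\]
Both are finite. Let $|x|<2r$. If $|z-x|<2t_x$, then $t_z\ge t_x/2$. Otherwise
$r+|z|\le(2r/t_x)|z-x|$, and hence
$k(|z-x|)\le(2r/t_x)^{d+1}k(r+|z|)$. We integrate $h$ with respect to
$\mu_x^{B(x,t_x)}$ and use (1) and (2) of Lemma \ref{exit}, (\ref{elem}) and
$L(t_x)\ge L(r)$. This shows that
\[
    M\le2^{d+1}c\,(\vartheta M+I).
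\]
If $2^{d+2}c\vartheta\le1$, it follows that $h\le c_1I$ on $B(0,r)$, where
$c_1:=2^{3d+4}c$. Let $\omega_d$ be the volume of the unit ball. By Lemma
\ref{exit}(3), for $|x|<r/2$,
\[
  c\,h(x)\ge L(r)^{-1}\int_{|z|\ge r}h(z)k(r+|z|)\,dz
  \ge(1-c_1\omega_d\vartheta)I .
\]
So the claim holds with $K:=2cc_1$, if also $2c_1\omega_d\vartheta\le1$.
\end{proof}

\section{Examples}

We first show that no two of the properties in Theorem \ref{main} imply (HC).

\begin{examples}\label{indep}
In all three cases, $X\subset\R$, $x_0=0$, $\rho_0(x)=|x|$ and $R_0=1$.

1. Let $X=\R$, and consider uniform motion to the right on $[0,\infty)$ and to
the left on $(-\infty,0)$. Then $q(s,r)=0$ for $s<r$, so that (E$_2$) and
(E$_3$) hold. The discontinuous function $1_{[0,\infty)}$ is harmonic.

2. Let $X=[0,1]$, $\varphi(x):=1/\ln(e/x)$, $\varphi(0):=0$, and
\[
  \mu_x^U:=e^{\varphi(x)-\varphi(x')}\ve_{x'}
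  +\bigl(1-e^{\varphi(x)-\varphi(x')}\bigr)\ve_1,\qquad
  x':=\min([x,1]\setminus U).
\]
This describes uniform motion to the right with jumps to $1$. Since
$\mu_x^{U_r}(\{r\})\ge1/e$ for $x\in U_r$, we have (E$_1$), and even (J$_1$).
The left side in (E$_3$) vanishes. The harmonic function $e^\varphi1_{[0,1)}$
is not H\"older continuous at $0$.

3. Let $X=[0,1)\cup\{2,3\}$. For $x\in U$, let
$\mu_x^U:=\frac13\ve_2+\frac23\ve_3$ if $x=0$, and
$\mu_x^U:=\frac23\ve_2+\frac13\ve_3$ if $x\ne0$. Then (E$_1$) holds, and so
does (E$_2$), since $q=1$. The function $H_r1_{\{2\}}$ is discontinuous at
$0$.
\end{examples}

\begin{example}\label{ex-meas}
In the setting of Section \ref{sec-appl}, let
\[
    J(x,z)=a(x)\,b(z)\,k(|x-z|),
\]
where $a$ and $b$ are merely Borel measurable and lie between two positive
constants. If $|y-x_0|\le r/2$ and $|z-x_0|\ge r$, then
$k(|z-y|)/k(|z-x_0|)=1+O(|y-x_0|/r)$. The factor $a(y)$ disappears in the
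normalization of $\kappa_y^B$. So (K) holds with $\gamma=1$, and we have (HC)
in the Euclidean metric, although (J$_0$), (J$_1$) and (J$_2$) fail.
\end{example}

By \cite[Corollary 3.2]{H}, scaling invariant Harnack inequalities imply (HC),
provided (J$_0$) holds. Chen, Kumagai and Wang remark in the introduction of
\cite{CKW} that, for non-local operators, it is not known whether the elliptic
Harnack inequality alone implies elliptic H\"older regularity, and they
suspect that it does not. Our last example confirms this on $\R^d$ with the
Euclidean metric.

\begin{example}
Let $c_0=3$, let $\vartheta\le\vartheta_0$, and consider the symmetric pure
jump L\'evy process with L\'evy density
\[
  j(z):=\Bigl(2+\sum_{n\ge1}2^{-n}\cos(\lambda_nz_1)\Bigr)k(|z|),
  \qquad\lambda_n:=2^{n^2}.
\]
It satisfies the assumptions of Section \ref{sec-appl} with $J(x,z)=j(z-x)$.
By Proposition \ref{harnack}, the scaling invariant Harnack inequality holds
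for all centers and all radii. It extends to unbounded positive harmonic
functions, by truncating their values outside a smaller ball and using
monotone convergence.

We claim that (K) fails. Let $B:=B(0,1/2)$, let
$\chi\in C_c^\infty(\R^d\setminus\overline B)$ with $\int\chi=1$, and define
\[
   \psi(z):=\frac{\chi(z)}{k(|z|)},\qquad
   F(\lambda):=\int\psi(z)e^{i\lambda z_1}j(z)\,dz .
\]
For $y=(\pi/\lambda,0,\dots,0)$ and $\lambda\to\infty$,
\[
   \int\psi(z)e^{i\lambda z_1}j(z-y)\,dz=-F(\lambda)+O(1/\lambda).
\]
The normalizing constants of $\kappa_y^B$ tend to that of $\kappa_0^B$. So
(K), tested with $\psi(z)e^{i\lambda z_1}$, would imply
$F(\lambda)=O(\lambda^{-\gamma})$ for some $\gamma>0$. But the Fourier
transform of $\chi$ decays rapidly and $|\lambda_n-\lambda_m|\ge\lambda_n/2$
for $m\ne n$. Hence $F(\lambda_n)=2^{-n-1}+O(1/\lambda_n)$, which is not
$O(\lambda_n^{-\gamma})$.

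The continuity assumption of Theorem \ref{zero} is satisfied, since
translations are continuous in $L^1$. By translation invariance, we conclude
that (HC) fails for the Euclidean distance at every point. In view of Remark
\ref{gauge}, this cannot be repaired by removing exceptional sets.
\end{example}

\end{document}
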